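\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\title{How small a gap forces a strictly singular operator?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlumprecht obtained strictly singular, non-compact operators from a gap between the transfinite $\ell_1$-constants of a weakly null sequence and those of the whole space. We replace his uniform gap by a summability condition with the optimal exponent, and we remove the assumption on $c_0$. We also prove a criterion which compares two sequences directly, with no unconditionality hypothesis. Finally, we answer his question on higher order unconditionality in the negative for every order $\gamma\ge\omega^2$.
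\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper is about the following problem.
\begin{enumerate}
\item[(P)] Let $y=(y_n)$ be a seminormalized weakly null sequence and let $X$ be a Banach space. When are there a basic sequence $(x_n)$ in $X$ and a subsequence $(\tilde y_n)$ of $y$ such that $x_n\mapsto\tilde y_n$ extends to a strictly singular operator?
\end{enumerate}
Schlumprecht \cite{S} studied it as a way of finding non-trivial operators on subspaces. Some hypothesis is needed. After Argyros and Haydon \cite{AH} solved the scalar-plus-compact problem, Wang and Zhu \cite{WZ} constructed a space in which every operator from a subspace into the space is a multiple of the inclusion plus a compact operator.

Two criteria are proved in \cite{S}. The first, \cite[Theorem 1.1]{S}, uses spreading models; see \cite{AOST,AS} for further results of this kind. The main one, \cite[Theorem 1.4]{S}, uses transfinite $\ell_1$-behaviour. Pelczar-Barwacz \cite{P} replaced $\ell_1$ by other comparison bases, under partial unconditionality assumptions. To describe the main criterion we need two invariants. The rank $\rk$ is recalled at the end of this section.

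\begin{defn}
For a weakly null sequence $y$ in a space $Y$ and $\delta>0$ put
\[
\cA(y,\delta)=\{F\in[\N]^{<\infty}:\exists y^*\in B_{Y^*}\ \forall n\in F\ \ y^*(y_n)\ge\delta\},\qquad \iota(y,\delta)=\rk\cA(y,\delta).
\]
Let $A(\beta,X)$ be the supremum of those $a\in(0,1]$ for which some weakly null sequence $x$ in $B_X$ satisfies $\rk(\cA(x,a)\cap[M]^{<\infty})\ge\beta$ for all infinite $M\subset\N$. Here $\sup\emptyset=0$. Finally put
\[
r_k=r_k(y,X)=\frac{2^{-k}}{A(\iota(y,2^{-k}),X)}.
\]
\end{defn}

If $y$ lies in $B_X$ and its ranks do not drop on subsequences, then $r_k\le1$ automatically. After passing to a subsequence, the hypothesis of \cite[Theorem 1.4]{S} (see its reformulation \cite[Theorem 6.7]{S}) implies that the denominators are bounded below, that is, $r_k=O(2^{-k})$. In addition $X$ is assumed to have a basis, to contain $y$, and not to contain $c_0$. Our first result shows that, for instance, $r_k=O(k^{-2-\vp})$ is enough.

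\begin{thm}\label{T:A}
\textup{a)} Let $X,Y$ be Banach spaces and let $y$ be a seminormalized weakly null sequence in $Y$ with
\[
\sum_k r_k(y,X)^{1/2}<\infty .
\]
Then there are a seminormalized weakly null basic sequence $(x_n)$ in $X$ and a subsequence $(\tilde y_n)$ of $y$ such that $x_n\mapsto\tilde y_n$ extends to a strictly singular operator. If $Y=X$, we can arrange that $x_1,\tilde y_1,x_2,\tilde y_2,\ldots$ is basic and that $x_n\mapsto\tilde y_n$, $\tilde y_n\mapsto0$ defines a strictly singular, non-compact operator of its closed span into itself.

\textup{b)} The exponent $1/2$ is optimal. For every $\theta>1/2$ there are a space $X$ with an unconditional basis and a seminormalized weakly null block basis $y$ in $X$ with $\sum_kr_k(y,X)^\theta<\infty$ and with the following property. No seminormalized basic sequence in $X$ which is weakly null, or is a block basis, is mapped termwise onto a subsequence of $y$ by a strictly singular operator.
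\end{thm}

If $X$ has a basis, the sequence $(x_n)$ in (a) can be perturbed to a block basis. Unlike the original criterion, (a) has content in superreflexive spaces.

It is proposed in \cite{S} that sequences should be compared with each other rather than with $\ell_1$. Our second result does this.

\begin{defn}
For $\eta>0$ and $a\in c_{00}$ let
\[
\|a\|_{y,\eta}=\sup_{y^*\in B_{Y^*}}\sum_n|a_n|\min(|y^*(y_n)|,\eta).
\]
A basic sequence $(x_n)$ \emph{dually strongly dominates} $y$ if for every $\vp>0$ there is an $\eta>0$ with $\|a\|_{y,\eta}\le\vp\|\sum a_nx_n\|$ for all $a\in c_{00}$.
\end{defn}

\begin{thm}\label{T:B}
For a Banach space $X$ and a seminormalized weakly null sequence $y$ in $Y$ the following are equivalent. Both imply the conclusion of Theorem \ref{T:A}(a).
\begin{enumerate}
\item[a)] Some subsequence $z$ of $y$ has the following property. For every $\vp>0$ there is an $\eta>0$ such that for every $\delta>0$ there are $m\in\N$ and a weakly null sequence $(x_n)$ in $B_X$ with
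\[
\|a\|_{z,\eta}\le\vp\Bigl\|\sum a_nx_n\Bigr\|\quad\text{whenever }a\ge0,\ \supp a\in\cA(z,\delta),\ \supp a\ge m.
\]
\item[b)] Some subsequence of $y$ is dually strongly dominated by a seminormalized weakly null basic sequence in $X$.
\end{enumerate}
\end{thm}

Condition (a) is local: it concerns one compact family at a time, and $(x_n)$ may change with $\vp$ and $\delta$. Corollary \ref{C:comp} translates it into the language of comparison bases. It covers the spreading model criterion of \cite{S}. It also needs no unconditionality for comparison bases such as Tsirelson's.

The obstacle to a direct comparison is formulated in \cite{S} as question (Q5). Suppose that all normalized block bases of $X$ are, up to subsequences, equivalent to the basis on families of rank $\gamma$. Must every block basis have a subsequence whose coordinate projections are uniformly bounded on a hereditary family of index at least $\gamma$? For weakly null sequences the answer is yes if $\gamma<\omega^2$, by Odell's theorem \cite{O} applied to finite unions of Schreier sets. It is also yes in the $\ell_1$ case \cite{AMT}. We show that it is no for every $\gamma\ge\omega^2$.

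\begin{thm}\label{T:C}
For $1<p<\infty$ and $1\le\xi<\omega_1$ there are a space $X$ with a normalized weakly null basis $(e_n)$ and constants $C,\kappa>0$ with the following properties.
\begin{enumerate}
\item[a)] For every $F\in\cS_\xi$, $(e_n)_{n\in F}$ is $C$-equivalent to the unit vector basis of $\ell_p^{\#F}$. Every normalized block basis has a subsequence with the same property.
\item[b)] If $M\subset\N$ is infinite and $\cH\subset[M]^{<\infty}$ is hereditary with $\cH^{(\omega k)}\ne\emptyset$, then for some $F\in\cH$ the projection onto $F$ has norm at least $\kappa k^{1/p}$ on $[e_n:n\in M]$.
\item[c)] No subsequence of $(e_n)$ dominates a subsequence of the unit vector basis for the norm $\sup_{F\in\cS_2}\|a1_F\|_p$.
\end{enumerate}
\end{thm}

\begin{rem}
The basis in (c) satisfies the higher order strong domination condition $(\bigstar)$ of \cite{P} with respect to $\ell_p$. So \cite[Theorem 1.1]{S} does not extend to higher orders with that condition, however large $\xi$ is. With dual strong domination it does extend; see the remark after Proposition \ref{P:glue}. Part (c) concerns subsequences of one given sequence. We do not decide whether $(\bigstar)$ with respect to $\ell_p$ suffices when $(x_n)$ may be chosen anywhere in $X$.
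\end{rem}

Section \ref{S:2} introduces labelled trees which play the role of the families $\cF_\alpha$ of \cite{S}. The idea of realizing such trees along an ultrafilter and applying Laver's theorem is taken from Y.~Zhu's solution of the problem on Elton's constant \cite{Z}. Versions of Lemma \ref{L:types}(a),(b) and of the first step of Lemma \ref{L:transfer} occur there. We adapt the method to two different sequences and give full proofs. Section \ref{S:3} proves the positive results, Section \ref{S:4} proves Theorem \ref{T:A}(b), and Section \ref{S:5} proves Theorem \ref{T:C}.

All spaces are real. For a hereditary family $\cA\subset[\N]^{<\infty}$, the derivative $\cA^{(1)}$ consists of the $F$ with $F\cup\{n\}\in\cA$ for infinitely many $n$. It is iterated transfinitely, with intersections at limit ordinals. If $\cA$ is compact, the rank of $F\in\cA$ is the largest $\alpha$ with $F\in\cA^{(\alpha)}$, and $\rk\cA$ is the rank of $\emptyset$. Thus the Cantor--Bendixson index is $\rk\cA+1$. The families $\cA(y,\delta)$ are compact and hereditary. We write $\cS_\xi$ for the Schreier families, which are compact, hereditary and spreading, and have rank $\omega^\xi$.

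\section{Transfinite types and their basic properties}\label{S:2}

Fix a free ultrafilter on $\N$; ``almost all'' refers to it. Fix a finite set $C\subset(0,\infty)$.

\emph{Types} over $C$ are certain countable well-founded trees labelled by $C$. We write $\sigma\le\tau$ if some map from $\sigma$ to $\tau$ preserves labels and the strict order. The empty tree $0$ is a type. If $c\in C$ and $\tau_1\le\tau_2\le\cdots$ are types, then so is the tree $(c;\tau_k)$ with a root labelled $c$ and immediate subtrees $\tau_1,\tau_2,\ldots$. Observe that $(c;\sigma_i)\le(d;\tau_k)$ if and only if one of the following holds:
\begin{equation}\label{E:order}
(c;\sigma_i)\le\tau_k\text{ for some }k;\qquad\text{or}\qquad c=d\text{ and }\forall i\,\exists k\ \sigma_i\le\tau_k .
\end{equation}

By Laver's theorem \cite[\S2]{L}, in every infinite sequence of countable rooted trees labelled by a finite set, some tree embeds into a later one with labels and order preserved. So the types are well-quasi-ordered. We use two elementary facts on well-quasi-orders. Each is a finite union of directed subsets. A countable one has only countably many downward closed subsets, since the complement of such a subset is generated by finitely many minimal elements.

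Let $x$ be weakly null in $X$ and $K\subset B_{X^*}$. Put $K[n,c]=\{f\in K:f(x_n)\ge c\}$. We say that $K$ \emph{realizes} $0$ if $K\ne\emptyset$. It realizes $(c;\tau_k)$ if, for each $k$, the set $K[n,c]$ realizes $\tau_k$ for almost all $n$. Let $T_x(K)$ be the set of types realized by $K$. It increases with $K$, and it is empty if $K$ is empty. Put
\[
D_c(K)=\{\sigma:\sigma\in T_x(K[n,c])\text{ for almost all }n\}.
\]

\begin{lem}\label{L:types}
\begin{enumerate}
\item[a)] $T_x(K)$ is downward closed.
\item[b)] $T_x(K_1\cup K_2)=T_x(K_1)\cup T_x(K_2)$.
\item[c)] $T_x(K)$ has a finite cofinal subset.
\item[d)] If $(z_n)$ is weakly null in $X$ and $\vp>0$, then for all large $n$ the set $\{f\in K:|f(z_n)|\le\vp\}$ realizes the same types as $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use induction on the larger type and \eqref{E:order}. In the first alternative, use that $K[n,d]\subset K$.

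(b) Suppose that $K_1\cup K_2$ realizes $(c;\tau_k)$. By induction, for each $k$ there is a $j$ such that $K_j[n,c]$ realizes $\tau_k$ for almost all $n$. One $j$ works for infinitely many $k$, and hence by (a) for all $k$.

(c) Call $K$ good if $T_x(K)$ is countable up to equivalence of types. The non-zero types realized by $K$ are the $(c;\tau_k)$ with $(\tau_k)$ increasing in $D_c(K)$. Such a type is determined up to equivalence by $c$ and the downward closure of $\{\tau_k\}$. So if $K[n,c]$ is good for all $c$ and all large $n$, then each $D_c(K)$ is countable up to equivalence, and $K$ is good.

If some $K$ were not good, we would therefore obtain $n_1<n_2<\cdots$ and $c_j\in C$ such that no $K[n_1,c_1]\cdots[n_j,c_j]$ is good. These sets are then non-empty. Weak$^*$ compactness gives an $f$ with $f(x_{n_j})\ge\min C$ for all $j$, which is impossible. Hence all sets are good.

Now write $D_c(K)$ as a finite union of directed sets, and choose in each of them an increasing cofinal sequence $(\tau_k)$. Any increasing sequence in $D_c(K)$ has infinitely many terms in one of these sets. So the finitely many types $(c;\tau_k)$, together with $0$, are cofinal in $T_x(K)$ when $K\neq\emptyset$.

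(d) Let $\tau\in T_x(K)$. By (b) and compactness there is an $f_0\in B_{X^*}$ such that $K\cap V$ realizes $\tau$ for every weak$^*$ neighbourhood $V$ of $f_0$. For large $n$ the set $\{f:|f(z_n)|\le\vp\}$ is such a neighbourhood. Apply this to the finite set from (c), and use (a).
\end{proof}

\begin{lem}\label{L:transfer}
Let $y$ be weakly null in $Y$ and let $L\subset B_{Y^*}$. For almost all $n$ the following holds. Whenever $T_y(L)\subset T_x(K)$, we have for almost all $m$
\[
T_y(L[n,c])\subset T_x(K[m,c])\quad\text{for all }c\in C.
\]
\end{lem}

\begin{proof}
Fix $c$. We claim that $T_y(L[n,c])\subset D_c(L)$ for almost all $n$. Otherwise, for almost all $n$ choose $\sigma_n\in T_y(L[n,c])\setminus D_c(L)$. We can then select $n_1<n_2<\cdots$ with $\sigma_{n_i}\notin T_y(L[n_j,c])$ for $i<j$. But $\sigma_{n_i}\le\sigma_{n_j}$ for some $i<j$, contradicting Lemma \ref{L:types}(a).

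Take $n$ as in the claim and $\sigma\in T_y(L[n,c])$. Then $L$ realizes $(c;\sigma,\sigma,\ldots)$, and hence so does $K$. Thus $K[m,c]$ realizes $\sigma$ for almost all $m$. Lemma \ref{L:types}(a),(c) finishes the proof.
\end{proof}

We write $y\preceq_Cx$ if $T_y(B_{Y^*})\subset T_x(B_{X^*})$.

\begin{lem}\label{L:verify}
Each of the following implies $y\preceq_Cx$.
\begin{enumerate}
\item[a)] $C=\{c\}$ and $\rk(\cA(x,c)\cap[M]^{<\infty})\ge\iota(y,c)$ for all infinite $M$.
\item[b)] There are $m\in\N$ and a map $\varphi:B_{Y^*}\to B_{X^*}$ such that $\varphi(y^*)(x_n)\ge c$ whenever $n\ge m$, $c\in C$ and $y^*(y_n)\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (b) we have $\varphi(L[n,c])\subset\varphi(L)[n,c]$ for $n\ge m$. So $T_y(L)\subset T_x(\varphi(L))$ for all $L$, by induction on types.

For (a) put $h(0)=0$ and $h(c;\tau_k)=\sup_k(h(\tau_k)+1)$. Let $L_F$ and $K_F$ be the sets of functionals in the two dual balls which are at least $c$ on $(y_n)_{n\in F}$ and on $(x_n)_{n\in F}$, respectively. By induction, if $L_F$ realizes $\tau$ then $F\in\cA(y,c)^{(h(\tau))}$. So $h(\tau)\le\iota(y,c)$ for $\tau\in T_y(B_{Y^*})$.

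Suppose that $B_{X^*}$ does not realize such a $\tau$. We choose an infinite set $M$ and, for each $F\in\cA(x,c)\cap[M]^{<\infty}$, a type $\tau_F$ not realized by $K_F$, starting from $\tau_\emptyset=\tau$. Since $K_F\ne\emptyset$, we have $\tau_F\ne0$. So $\tau_F$ has an immediate subtree $\tau'_F$ which $K_{F\cup\{n\}}$ fails to realize for almost all $n$. Choose all later elements $n$ of $M$ with this property, and put $\tau_{F\cup\{n\}}=\tau'_F$. Only finitely many conditions are imposed on each element of $M$. By induction the rank of $F$ in $\cA(x,c)\cap[M]^{<\infty}$ is at most $h(\tau_F')$, and so is less than $h(\tau_F)$. For $F=\emptyset$ this contradicts the hypothesis.
\end{proof}

\section{Proof of Theorems \ref{T:A}(a) and \ref{T:B}}\label{S:3}

In this section $y$ is seminormalized and weakly null in $Y$. We write the proofs for $Y=X$. In the general case omit the coefficients $b_j$, all conditions on $f(y_n)$ for $f\in X^*$, and the interlacing with $(\tilde y_j)$.

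\begin{pro}\label{P:glue}
Let $1\ge\eta_1>\eta_2>\cdots$ be integer powers of $2$, and let $C_k$ be the set of powers of $2$ in $[\eta_{k+1},\eta_k)$. Suppose that $x^k$ are weakly null sequences in $X$ with
\[
y\preceq_{C_k}x^k,\qquad\sup_n\|x^k_n\|\le\rho_k,\qquad\sum_k\sqrt{\rho_k}<\infty,
\]
where $\rho_k>0$. Then there are a seminormalized weakly null sequence $(x_j)$ in $X$ and a basic subsequence $\tilde y$ of $y$ such that $x_1,\tilde y_1,x_2,\ldots$ is basic and
\begin{equation}\label{E:dsd}
\|a\|_{\tilde y,\eta}\le\vp(\eta)\Bigl\|\sum(a_jx_j+b_j\tilde y_j)\Bigr\|\quad(a,b\in c_{00}),\qquad\lim_{\eta\to0}\vp(\eta)=0.
\end{equation}
\end{pro}

\begin{proof}
We choose $n_1<n_2<\cdots$ and $m(l,j)\ge j$ for $l\le j$. Given $k\le i$, a set $F\subset[k,i]$ and numbers $c_j\in C_k$ $(j\in F)$, let $L$ be the set of $y^*\in B_{Y^*}$ with $y^*(y_{n_j})\ge c_j$ for $j\in F$. Let $K$ be the set of $f\in B_{X^*}$ such that
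\begin{align*}
&f(x^k_{m(k,j)})\ge c_j&&\text{for }j\in F,\\
&|f(x^l_{m(l,j)})|\le4^{-j}\sqrt{\rho_l}&&\text{for all other pairs $(l,j)$ with }l\le j,\ k\le j\le i,\\
&|f(y_{n_j})|\le2^{-j}&&\text{for }k\le j\le i.
\end{align*}
We arrange by induction on $i$ that $T_y(L)\subset T_{x^k}(K)$, over $C_k$, for all these triples $(k,L,K)$.

At step $i$, start with the finitely many triples from step $i-1$, together with $(i,B_{Y^*},B_{X^*})$. Choose $n_i$ so that the conclusion of Lemma \ref{L:transfer} holds for each $L$. By Lemma \ref{L:types}(d) we may also impose $|f(y_{n_i})|\le2^{-i}$ on each $K$ without changing its types. Then choose $m=m(l,i)$ for $l=1,\ldots,i$ in turn. For almost all $m$, Lemma \ref{L:transfer} produces from each triple $(l,L,K)$ the new triples $(l,L[n_i,c],K[m,c])$, $c\in C_l$. By Lemma \ref{L:types}(d) we may at the same time impose $|f(x^l_m)|\le4^{-i}\sqrt{\rho_l}$ on all the triples which were already present. This completes the induction. In particular, $L\ne\emptyset$ implies $K\ne\emptyset$.

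Put $x_j=\sum_{l\le j}\rho_l^{-1/2}x^l_{m(l,j)}$. This sequence is bounded and weakly null, because $\sum\sqrt{\rho_l}<\infty$. For $f\in K$ and $k\le j\le i$ we have
\begin{equation}\label{E:f}
f(x_j)\ge c_j\rho_k^{-1/2}-2^{-j}\quad(j\in F),\qquad|f(x_j)|\le2^{-j}\quad(j\notin F).
\end{equation}
Take $F=\{j\}$ and a fixed $c_j=c<\inf\|y_n\|$. We see that the distance from $x_j$ to the span of $y_{n_j}$ is bounded below for large $j$. Mazur's argument gives an infinite set $I$ such that the sequence $(x_j,y_{n_j})_{j\in I}$ is basic. We may also assume that $(y_{n_j})_{j\in I}$ is basic. Let $B$ bound the tail projections and the coordinate functionals.

Let $v=\sum_{j\in I}(a_jx_j+b_jy_{n_j})$ be a finite sum with $\|v\|\le1$. Let $y^*\in B_{Y^*}$ and put $g_j=y^*(y_{n_j})$. Fix $k$, and let
\[
F=\{j\ge k:a_j>0,\ \eta_{k+1}\le g_j<\eta_k\}.
\]
Choose $c_j\in C_k$ with $c_j\le g_j<2c_j$. For $i$ beyond the support of $v$ the corresponding $L$ contains $y^*$, so there is an $f\in K$. Applying $f$ to the part of $v$ with $j\ge k$ gives, by \eqref{E:f},
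\[
B\ge\rho_k^{-1/2}\sum_{j\in F}a_jc_j-2B,\qquad\text{so}\qquad\sum_{j\in F}a_jg_j\le6B\sqrt{\rho_k}.
\]
Do this for $\pm v$ and $\pm y^*$. The indices $j<k$ with $|g_j|<\eta_k$ contribute at most $Bk2^{1-k}$. Hence
\[
\sum_{|g_j|<\eta_{k_0}}|a_jg_j|\le\sum_{k\ge k_0}\bigl(24B\sqrt{\rho_k}+Bk2^{1-k}\bigr)\longrightarrow0\qquad(k_0\to\infty).
\]
Applied to a small fixed multiple of $y^*$, this also bounds $\sum|a_jg_j|$ uniformly. Since $\min(|g|,\eta)\le|g|1_{\{|g|<\sqrt\eta\}}+\sqrt\eta\,|g|$, we obtain \eqref{E:dsd} after relabelling $I$.
\end{proof}

\begin{rem}
Suppose that $x^k=\rho_kx$ for a single sequence $x$. Then one index $m$ can be chosen for all $l$ at step $i$. The same estimates show that a subsequence of $x$ itself satisfies \eqref{E:dsd}. So if one sequence $x$ witnesses Theorem \ref{T:B}(a) for all $\vp$ and $\delta$, then the sequence in Theorem \ref{T:B}(b) can be taken to be a subsequence of $x$.
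\end{rem}

\begin{pro}\label{P:ss}
For sequences as in the conclusion of Proposition \ref{P:glue}, the map $T:\sum(a_jx_j+b_j\tilde y_j)\mapsto\sum a_j\tilde y_j$ is bounded and strictly singular.
\end{pro}

\begin{proof}
Let $R=\sup\|\tilde y_j\|$, let $\eta\le R$, and let $a$ be the sequence of $x$-coefficients of $v$. Put $p(v)=\sup\{\sum_{j\in F}|a_j|:F\in\cA(\tilde y,\eta)\}$. Then
\[
\eta\,p(v)\le\|a\|_{\tilde y,\eta}\qquad\text{and}\qquad\|Tv\|\le\|a\|_{\tilde y,\eta}+2R\,p(v).
\]
So $T$ is bounded. Suppose that $T$ is bounded below on an infinite dimensional subspace $W$. For small $\eta$, \eqref{E:dsd} shows that $p$ is an equivalent norm on $W$. Thus $W$ embeds into $C(\Omega)$, where $\Omega$ is the countable compact set of functionals $\sum_{j\in F}\pm a_j$, $F\in\cA(\tilde y,\eta)$. Every infinite dimensional closed subspace of such a space contains $c_0$ \cite{PS}. By perturbation we get vectors $v_i$, supported on successive intervals $J_i$ of indices $j$, which are equivalent to the $c_0$-basis and satisfy $\inf\|Tv_i\|>0$.

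Since $\tilde y$ is basic, there are $y_i^*\in Y^*$, of norm at most some $B$, with $y_i^*(Tv_i)=1$ and $y_i^*(\tilde y_j)=0$ for $j\notin J_i$. The functional $y^*=(NB)^{-1}\sum_{i\le N}y_i^*$ lies in $B_{Y^*}$, and $|y^*(\tilde y_j)|\le R/N$ for all $j$. Therefore
\[
\frac1B=y^*\Bigl(T\sum_{i\le N}v_i\Bigr)\le\vp(R/N)\Bigl\|\sum_{i\le N}v_i\Bigr\|\longrightarrow0,
\]
a contradiction.
\end{proof}

The operator $T$ is not compact, since $(\tilde y_j)$ is seminormalized and weakly null.

\begin{proof}[Proof of Theorem \ref{T:A}(a)]
Let $\eta_k=2^{1-k}$, so that $C_k=\{2^{-k}\}$. Choose $a\ge A(\iota(y,2^{-k}),X)/2$ and a sequence $x$ as in the definition of $A$, and put $x^k=2^{-k}a^{-1}x$. Lemma \ref{L:verify}(a) gives $y\preceq_{C_k}x^k$. Apply Propositions \ref{P:glue} and \ref{P:ss} with $\rho_k=2r_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Clearly (b) implies (a). Assume (a). Choose decreasing powers $\eta_k\le 1$ of $2$ such that $\eta_k$ works for $\vp=4^{-k}$. Take $x$ and $m$ for $\delta=\eta_{k+1}$, and put $x^k=4^{-k}x$.

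For $y^*\in B_{Y^*}$ let $F=\{n\ge m:y^*(z_n)\ge\delta\}$. For all $a\ge0$ supported on $F$ we have $\sum a_n\min(y^*(z_n),\eta_k)\le\|\sum a_nx^k_n\|$. By the separation theorem in $\mathbb R^F$, some $x^*\in B_{X^*}$ satisfies $x^*(x^k_n)\ge\min(y^*(z_n),\eta_k)$ for all $n\in F$. So $z\preceq_{C_k}x^k$ by Lemma \ref{L:verify}(b). Propositions \ref{P:glue} and \ref{P:ss} now give (b) and the conclusion of Theorem \ref{T:A}(a).
\end{proof}

\begin{cor}\label{C:comp}
The conclusion of Theorem \ref{T:A}(a) holds if there is a norm $|\cdot|$ on $c_{00}$ with the following two properties.
\begin{enumerate}
\item[a)] For every $\vp>0$ there is a $B$ such that each $a$ with $|a|\le1$ is a sum $b+c$, where $\sup_\pm\|\sum\pm b_ny_n\|\le\vp$ and $\|c\|_1\le B$.
\item[b)] There is a $D$ such that for every $\delta>0$ some weakly null sequence $x$ in $B_X$ satisfies $|a|\le D\|\sum a_nx_n\|$ whenever $\supp a\in\cA(y,\delta)$ and $\min\supp a$ is large enough.
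\end{enumerate}
\end{cor}

\begin{proof}
By (a), $\|a\|_{y,\eta}\le(\vp+\eta B)|a|$. So Theorem \ref{T:B} applies.
\end{proof}

\begin{rem}
For the $\ell_1$-norm, (a) is trivial. In the setting of \cite[Theorem 1.1]{S}, a subsequence of $y$ is strongly dominated by the spreading model of $x$ \cite[Lemma 2.4]{S}. With the norm of that spreading model, (a) holds with $c$ the restriction of $a$ to its large coefficients. Condition (b) holds because the sets in $\cA(y,\delta)$ have bounded size.

Finally, let $|\cdot|$ be $1$-unconditional with a lower $r$-estimate for some $r<\infty$. Suppose, as in condition $(\bigstar)$ of \cite{P}, that for every $\vp$ there are $\delta>0$ and a hereditary family $\cF$ such that
\[
|a|\le1\ \text{ and }\ \sup_{F\in\cF}|a1_F|\le\delta\quad\Longrightarrow\quad\Bigl\|\sum a_ny_n\Bigr\|\le\vp.
\]
Suppose also that $|\cdot|$ is equivalent to the $\ell_1$-norm on the sets of $\cF$, with a constant which may depend on $\cF$. This is so for Tsirelson's norm and $\cF=\cS_n$. Then (a) holds. Indeed, remove disjoint sets $F\in\cF$ with $|a1_F|>\delta$ for as long as possible. The lower estimate bounds their number, and $c$ is the part removed.
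\end{rem}

\section{The exponent $1/2$ is optimal}\label{S:4}

We prove Theorem \ref{T:A}(b). Choose $p\ge4$ with $(2-2/p)\theta>1$, and let $q$ be the conjugate exponent. Constants implied by $\lesssim$ depend only on $p$. Our space is $X=E\oplus S$, with $E$ and $S$ defined as follows.

For $z\in c_{00}$ and real $t>0$ let $K(t,z)=\int_0^tz^*$, where $z^*$ is the decreasing rearrangement of $|z|$, viewed as a step function. For $x\in c_{00}(\N\times\N)$, with columns $x^j$, and for a function $\phi$ on $\mathbb Z$, put
\[
b_l(x)=\sup_j2^{-(j+l)/q}K(2^{j+l},x^j)\quad(l\in\mathbb Z),\qquad N(\phi)=\sup_{d\in\N}d^{-2}\sum_{|l|\le d}|\phi_l|.
\]
Let $E$ be the completion for the norm $\|x\|_E=N(b(x))$. Note that $b_l(x)\le\|x\|_p$, so $\|x\|_E\le3\|x\|_p$.

The weights $w_i=i^{-1/q}(\log(i+2))^{2/p}$ decrease. Their partial sums $W(n)$ are comparable to $n^{1/p}(\log(n+2))^{2/p}$, so $W(mn)\lesssim W(m)W(n)$. Put $|a|_w=\sum w_ia_i^*$. Let $S$ be the completion of $c_{00}$ for $\|a\|_S=\sup_{F\in\cS_1}|a1_F|_w$. Let $y$ be its unit vector basis, which is weakly null since $W(n)/n\to0$.

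\begin{lem}
$r_k(y,X)\lesssim k^{2/p-2}$, and hence $\sum r_k^\theta<\infty$.
\end{lem}

\begin{proof}
A unit vector $e$ in column $j$ has $b_l(e)=\min(t^{1/p},t^{-1/q})$, where $t=2^{j+l}$. Considering $d\le j/2$ and $d>j/2$ separately gives $\|e\|_E\lesssim j^{-2}$. These vectors are weakly null. If $F$ is a subset of column $j$ with $\#F\le2^j$, the functional $2^{-j/q}1_F$ is dominated by $b_0$, so it has norm at most $1$. Hence $A(n,X)\gtrsim n^{-1/q}\log^2n$ for $n\ge2$.

For large $k$, the rank $\iota(y,2^{-k})$ is the largest $n$ with $W(n)/n\ge2^{-k}$. For this $n$ we have $\log n\gtrsim k$ and $2^{-k}\lesssim n^{-1/q}(\log n)^{2/p}$. The lemma follows.
\end{proof}

\begin{lem}\label{L:E}
Every sequence of disjointly and finitely supported vectors in $B_E$ has a subsequence $(x_n)$ with the following property. For each $D=2^h\ge2$ there is a set $G\subset[D,3D)$ of $D$ integers such that
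\[
\Bigl\|\sum_{m\in G}2^{-m/p}\sum_{n\in I_m}x_n\Bigr\|_E\lesssim D^{1+1/p}\log D
\]
for all pairwise disjoint sets $I_m$ with $\#I_m=2^m$.
\end{lem}

\begin{proof}
Pass to a subsequence for which $b(x_n)$ converges pointwise, to $\phi$ say. We may assume that there are integers $R_{n+1}\ge2R_n$ with
\[
\sum_{|l|\le R_n}|b_l(x_n)-\phi_l|\le2^{-n},\qquad N\bigl(b(x_n)1_{\{|l|>R_{n+1}\}}\bigr)\le2^{-n}.
\]
The function $\sum_nb(x_n)1_{\{R_n<|l|\le R_{n+1}\}}$ has $N$-norm at most $3$, because $\sum_{R_n<d}\min(d,R_{n+1})^2\le3d^2$. So $\bar b=\sup_nb(x_n)$ satisfies $N(\bar b)\le6$.

By concavity, $K(s,z)\le(1+s/t)K(t,z)$. For $2^m$ disjoint vectors $z_i$ this gives $K(t,\sum z_i)\le2^{m+1}\max_iK(2^{-m}t,z_i)$, and therefore
\begin{equation}\label{E:shift}
b_l\Bigl(2^{-m/p}\sum z_i\Bigr)\le2\max_ib_{l-m}(z_i).
\end{equation}
We have
\[
\sum_{D\le m<3D}\ \sum_{|l|\le D}\frac{\bar b_{l-h-m}}{1+|l|}\lesssim D^2\log D .
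\]
So there is a set $G$ of $D$ values of $m$ such that $\bar b_{l-h-m}\lesssim(1+|l|)D\log D$ for $m\in G$ and $|l|\le D$. Let $z$ be the vector in the statement. Two applications of \eqref{E:shift} give
\[
b_l(z)\le4D^{1/p}\max_{m\in G}\bar b_{l-h-m}\lesssim(1+|l|)D^{1+1/p}\log D\qquad(|l|\le D).
\]
This handles $d\le D$ in the definition of $N$. For $d>D$ use $b_l(z)\le2\sum_{m\in G}\bar b_{l-m}$, which gives $\sum_{|l|\le d}b_l(z)\lesssim Dd^2$.
\end{proof}

\begin{lem}\label{L:S}
Let $(u_n)$ be a block sequence in $B_S$.
\begin{enumerate}
\item[a)] If $\|u_n\|_\infty\to0$, some subsequence is dominated by the $c_0$-basis.
\item[b)] In general, some subsequence satisfies $\|\sum a_nu_n\|_S\lesssim|a|_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Arrange that $\|u_n\|_\infty\max\supp u_{n-1}\le2^{-n}$. On a Schreier set, all blocks after the first one which it meets then contribute $\lesssim\|a\|_\infty$ in total.

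(b) We may assume that $u_n^*\to c$ pointwise. Then $|c|_w\le1$. We may also assume that the $n$ largest coordinates of $u_n$ are, up to order and signs, within $2^{-n}$ of $(c_i)_{i\le n}$ in $\ell_1$. Part (a) applies to the remaining parts of the $u_n$. It remains to see that $|a\otimes c|_w\lesssim|a|_w|c|_w$. Write $|a|$ and $c$ as positive combinations of indicators of nested sets. The norm $|\cdot|_w$ is additive on such combinations, and $W(mn)\lesssim W(m)W(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}(b)]
Suppose that a strictly singular operator $T$ maps $(x_n,u_n)\in E\oplus S$ to $y_{k_n}$, for a sequence as in the theorem. By scaling, perturbing and passing to a subsequence, we may assume that Lemmas \ref{L:E} and \ref{L:S}(b) hold for $(x_n)$ and $(u_n)$.

For $D=2^h$ let $a=\sum_{m\in G}2^{-m/p}1_{I_m}$, placed so far out that $\supp a\in\cS_1$. Then
\[
\Bigl\|\sum a_ny_{k_n}\Bigr\|_S=|a|_w\ge\sum_{m\in G}2^{-m/p}\sum_{2^m\le i<2^{m+1}}w_i\gtrsim D^{1+2/p}.
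\]
Choose these vectors $a$ successively, and put $z_h=|a|_w^{-1}\sum a_n(x_n,u_n)$. The $E$-parts of the $z_h$ tend to $0$ by Lemma \ref{L:E}. The $S$-parts are bounded by Lemma \ref{L:S}(b), and their sup norms tend to $0$. So a subsequence of $(z_h)$ is dominated by the $c_0$-basis. But $(Tz_h)$ is a normalized block basis of an unconditional basis, so it dominates the $c_0$-basis. Hence $T$ is an isomorphism on an infinite dimensional subspace, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:C}}\label{S:5}

We use the coding of Maurey and Rosenthal \cite{MR}. Lemma \ref{L:lower} uses the heavy path decomposition of a tree, as in \cite{ST}. The use of incomparable segments, and Lemma \ref{L:measure}, follow ideas in \cite{AGM}.

Let $q$ be conjugate to $p$ and let $\cF=\cS_\xi\cup\cS_1$. Let $\cG$ be the compact hereditary family of sets $G$ which are unions of at most $\min G$ members of $\cF$. Choose integers $1=n_0<n_1<\cdots$ with $n_0+\cdots+n_{s-1}\le4^{-(p+q)s}n_s$. Put $z_A=(\#A)^{-1/p}1_A$ and $z_A^*=(\#A)^{-1/q}1_A$. If $\#A_s=n_s$ for $s\ge1$, then
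\begin{equation}\label{E:scales}
\Bigl\|\sum c_sz_{A_s}\Bigr\|_p\le2\|c\|_p,\quad\Bigl\|\sum c_sz^*_{A_s}\Bigr\|_q\le2\|c\|_q,\quad z^*_{A_r}(z_{A_s})\le2^{-r-s}\ \ (r\ne s).
\end{equation}
For the first two inequalities, delete the earlier sets from $A_s$; this changes each vector by at most $4^{-s}$. The third follows from $\#(A_r\cap A_s)\le\min(n_r,n_s)$. By duality, the numbers $\beta_s(f)=\sup\{|f(z_A)|:\#A=n_s\}$ satisfy $\sum_s\beta_s(f)^q\le2^q\|f\|_q^q$.

A \emph{node} is a finite, possibly empty, sequence $(A_1<\cdots<A_l)$ of non-empty finite sets. Fix an injection $\sigma$ from the nodes to $\N$ which increases along extensions. A finite or infinite sequence of successive sets is \emph{coded} if $\#A_j=n_{\sigma(A_1,\ldots,A_{j-1})}$ for all $j$.

A \emph{round} from a coded node $t$ is a coded continuation $(A_0,A_1,\ldots,A_l)$ of $t$ which is minimal, under initial segments, with the following property. There are $c_1,\ldots,c_l\ge0$ with
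\begin{equation}\label{E:ptak}
\sum_{j=1}^lc_j^p=1,\qquad\sum_{j\ge1:\,A_j\cap G\ne\emptyset}c_j^p\le4^{-(p+q)\sigma(t)}\quad\text{for all }G\in\cG.
\end{equation}
Fix such numbers for each round, and put
\[
u=z_{A_0},\qquad v=\sum_{j\ge1}c_jz_{A_j},\qquad v^*=\sum_{j\ge1}c_j^{p-1}z^*_{A_j}.
\]
Pt\'ak's lemma \cite{Pt} says that for a compact hereditary family and $\vp>0$, some finitely supported probability gives mass at most $\vp$ to each member. Apply it to the family $\{\{j:A_j\cap G\ne\emptyset\}:G\in\cG\}$, which is compact by K\"onig's lemma. It follows that every infinite coded continuation of $t$ begins with exactly one round.

A \emph{junction} is either the empty node or a concatenation of consecutive rounds, starting from the empty node, whose number is at most the least integer occurring in them. Let $\cT$ be the tree of initial segments of junctions. It is well-founded, since an infinite branch would contain arbitrarily many rounds.

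For a junction $(A_1,\ldots,A_l)$, write the sum of $u-v$ over its rounds as $\sum\lambda_jz_{A_j}$. Thus $|\lambda_j|\le1$. The part of this sum over an interval of indices $j$ is a \emph{segment}. Its \emph{nodes} are the corresponding $(A_1,\ldots,A_{j-1})$, and the shortest of them is its \emph{base}. An \emph{atom} is a finite sum $\sum\alpha_iw_i$, where $\|\alpha\|_p\le1$ and the $w_i$ are segments with pairwise incomparable bases. All the sets $A_j$ occurring in an atom have different sizes.

Let $\|\cdot\|$ be the gauge of the convex hull of the atoms and $B_{\ell_p}\cap c_{00}$, and let $X$ be the completion of $c_{00}$. Then $\|x\|_\infty\le\|x\|\le\|x\|_p$. The dual norm $\|f\|_*$ is the maximum of $\|f\|_q$ and the supremum of $|f|$ over the atoms.

Let $J$ be a finite interval and $a$ an atom. In each segment of $a$, separate the first and the last set which meet $J$. By \eqref{E:scales},
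\begin{equation}\label{E:cut}
1_Ja=y+a',\qquad\|y\|_p\le4,
\end{equation}
where $a'$ is an atom supported in $J$, and each base of $a'$ has its largest integer in $J$. So interval projections have norm at most $5$. Hence $(e_n)$ is a normalized basis, and it is weakly null.

\begin{lem}\label{L:lower}
There is a $\kappa\in(0,1]$ such that $\|x\|\ge\kappa\|x\|_p$ whenever $\supp x\in\cG$.
\end{lem}

\begin{proof}
Let $G=\supp x$. Choose $b$ supported on $G$ with $\|b\|_q=1$ and $b(x)=\|x\|_p$. For $s\in\cT$ let $m(s)$ be the sum of $\beta_{\sigma(t)}(b)^q$ over the junctions $t$ which extend or equal $s$. Thus $m(\emptyset)\le2^q$.

For each junction $t$ which can be continued by a round, \emph{select} a round for which the next junction has the largest value of $m$. Let $u_t,v_t,v_t^*$ be its vectors. The next junctions are pairwise incomparable, so any other round from $t$ leads to a junction $t'$ with $m(t')\le m(t)/2$. Put
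\[
f=b+\sum_tb(u_t)v_t^*.
\]
Rounds from different junctions use different sizes. So $\|f\|_q\le5$ by \eqref{E:scales}. By \eqref{E:ptak}, $\|1_Gv_t^*\|_q\le4^{-\sigma(t)}$, and hence $f(x)\ge\frac23\|x\|_p$. It remains to bound $f$ on an atom $\sum\alpha_iw_i$.

Each $w_i$ contains at most two incomplete rounds. By \eqref{E:scales}, these parts of the atom together have $\ell_p$-norm at most $8$. They contribute at most $40$. For a complete round from $t$ we have
\[
f(u-v)=\bigl[b(u)+b(u_t)v_t^*(u-v)\bigr]-b(v)+\sum_{t'\ne t}b(u_{t'})v_{t'}^*(u-v).
\]
By \eqref{E:ptak}, $|b(v)|\le4^{-\sigma(t)}$. By \eqref{E:scales}, the last sum is at most $\sum2^{-s}$ in modulus, where $n_s$ runs over the sizes in the round. Summed over all complete rounds of the atom, these two terms contribute at most $2$.

The bracket vanishes for the selected round. For any other round it is at most $3\beta_{\sigma(t)}(b)\le3m(t)^{1/q}$ in modulus. Let $s_i$ be the base of $w_i$. The $j$-th non-selected complete round in $w_i$ starts at a junction $t$ with $m(t)\le2^{1-j}m(s_i)$. Since $\sum_im(s_i)\le2^q$, the brackets contribute at most
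\[
\frac3{1-2^{-1/q}}\sum_i|\alpha_i|m(s_i)^{1/q}\le\frac6{1-2^{-1/q}} .\qedhere
\]
\end{proof}

\begin{lem}\label{L:measure}
Let $T_n\subset\cT$ be pairwise disjoint finite sets, and let $\mu_n$ be positive measures on $\cT$ of mass at most $1$. Let $U_n$ be the set of nodes which extend or equal a member of $T_n$. After passing to a subsequence, $\mu_n(U_m)\le2^{-(p+q)m}$ for all $m<n$.
\end{lem}

\begin{proof}
Let $\nu$ be the finitely additive limit of $(\mu_n)$ along a free ultrafilter. It suffices to show that $\nu(U_m)\to0$, since the subsequence can then be chosen recursively. If this fails, view the $U_m$ as clopen sets in the Stone space. Their upper limit has positive measure, so infinitely many $U_m$ have the finite intersection property. As the $T_m$ are finite and disjoint, K\"onig's lemma yields an infinite chain in $\cT$. This is impossible.
\end{proof}

In the next proof put $U_0=\cT$. For $t\in T_n$, call the largest $m<n$ with $t\in U_m$ the \emph{level} of $t$.

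\begin{lem}\label{L:upper}
\begin{enumerate}
\item[a)] Every block sequence with $\|x_n\|<1$ has a subsequence which satisfies $\|\sum c_nx_n\|\le6\|c\|_p$.
\item[b)] Every block sequence of functionals with $\|f_n\|_*\le1$ and $\|f_n\|_\infty\to0$ has a subsequence which satisfies $\|\sum c_nf_n\|_*\le3\|c\|_q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $J_n$ be successive intervals containing the supports. Let $T_n$ be the finite set of nodes in $\cT$ whose largest integer lies in $J_n$. By \eqref{E:cut}, $x_n=y_n+\mathbb Ea_n$. Here $y_n$ is supported in $J_n$ with $\|y_n\|_p\le4$, and $a_n$ is a random atom, taking finitely many values, with bases in $T_n$. Let $\mu_n(t)$ be the expected value of $|\alpha|^p$, where $\alpha$ is the coefficient of the segment of $a_n$ with base $t$. Apply Lemma \ref{L:measure}.

Let $a_n^m$ be the part of $a_n$ whose bases have level $m$. For fixed $m$, the bases of all the $a_n^m$, $n>m$, are pairwise incomparable. So $\sum_nc_na_n^m$ is a multiple of an atom. By Jensen's inequality,
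\[
\Bigl\|\mathbb E\sum_{n>m}c_na_n^m\Bigr\|\le\Bigl(\sum_{n>m}|c_n|^p\mu_n(U_m)\Bigr)^{1/p}\le2^{-m}\|c\|_p .
\]
Sum over $m\ge0$ and add $\|\sum c_ny_n\|_p\le4\|c\|_p$.

(b) We have $\beta_s(f)\le\min(n_s^{1/q}\|f\|_\infty,\,n_s^{-1/p}\|f\|_1)$. So we may assume that there are successive intervals $S_n$ with $\sum_{s\notin S_n}\beta_s(f_n)\le2^{-n}$. Let $T_n=\{t\in\cT:\sigma(t)\in S_n\}$. For a minimal element $t$ of $T_n$ put
\[
\mu_n(t)=\sup\sum_i|f_n(w_i)|^q,
\]
where the supremum is over segments with pairwise incomparable bases which extend or equal $t$. Put $\mu_n=0$ at all other nodes. The mass of $\mu_n$ is at most $\|f_n\|_*^q\le1$. Apply Lemma \ref{L:measure}.

Let $a=\sum\alpha_iw_i$ be an atom, and let $w_{i,n}$ be the part of $w_i$ with nodes in $T_n$. It is empty or a segment, and
\[
\Bigl|f_n(a)-\sum_i\alpha_if_n(w_{i,n})\Bigr|\le2^{-n}.
\]
Let $I_{m,n}$ be the set of $i$ for which $w_{i,n}$ is non-empty and has a base of level $m$. The minimal element of $T_n$ below such a base also lies in $U_m$. Hence
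\[
\sum_{i\in I_{m,n}}|f_n(w_{i,n})|^q\le\mu_n(U_m)\le2^{-qm}.
\]
For fixed $m$ the sets $I_{m,n}$, $n>m$, are disjoint. Indeed, if $i\in I_{m,n}$ and $n'>n$, then any base of $w_{i,n'}$ has level at least $n$. For $\|c\|_q\le1$, H\"older's inequality now gives
\[
\sum_n|c_nf_n(a)|\le1+\sum_{m\ge0}2^{-m}\sum_{n>m}|c_n|\,\|\alpha1_{I_{m,n}}\|_p\le3 .
\]
Also $\|\sum c_nf_n\|_q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
(a) The statement about $(e_n)$ follows from Lemma \ref{L:lower}. Let $(x_n)$ be a normalized block basis, supported on successive intervals $J_n$. Lemma \ref{L:upper}(a) gives the upper estimate on a subsequence. For the lower estimate put $\vp=\kappa/24$, and consider two cases.

Suppose first that for some $N$ and infinitely many $n$ we can write $x_n=y_n+y'_n$ within $J_n$, with $\#\supp y_n\le N$ and $\|y'_n\|<\vp$. Pass to a subsequence of these $n$ with $\min J_1\ge N$, on which $(y'_n)$ has an upper $\ell_p$-estimate with constant $6\vp$. For $F\in\cF$, the set $\bigcup_{n\in F}\supp y_n$ is a union of $N$ members of $\cF$, because $\cF$ is spreading and hereditary. So it belongs to $\cG$. Since $\|y_n\|_p\ge1/2$, Lemma \ref{L:lower} gives, for $c$ supported on $F$,
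\[
\Bigl\|\sum c_nx_n\Bigr\|\ge(\kappa/2-6\vp)\|c\|_p=\frac\kappa4\|c\|_p .
\]

Now suppose that there is no such $N$. A bounded set in $\ell_1$ is uniformly approximable in $\ell_p$ by vectors with supports of bounded size. So for each $B$ and all large $n$, the distance from $x_n$ to the ball of radius $B$ in $\ell_1(J_n)$ is at least $\vp/2$. Separation gives a norm one functional $g$ on $[e_i:i\in J_n]$ with $g(x_n)\ge\vp/2+B\|g\|_\infty$. Compose $g/5$ with the projection onto $J_n$, and let $B\to\infty$. Along a subsequence we obtain functionals $f_n$, supported in $J_n$, with
\[
\|f_n\|_*\le1,\qquad\|f_n\|_\infty\to0,\qquad f_n(x_n)\ge\vp/10.
\]
By Lemma \ref{L:upper}(b), a further subsequence satisfies $\|\sum c_nx_n\|\ge(\vp/30)\|c\|_p$ for all $c$.

(b) A set in $\cH^{(\omega j)}$, $j\ge1$, can be extended by any prescribed finite number of arbitrarily large integers to a set in $\cH^{(\omega(j-1))}$. So we can build $k$ consecutive rounds inside $M$ whose first sets $B_1,\ldots,B_k$ satisfy
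\[
\min B_1\ge k,\qquad B_j\in\cS_1,\qquad B_1\cup\cdots\cup B_j\in\cH^{(\omega(k-j))}.
\]
Indeed, the size of $B_j$ is fixed by the preceding rounds, and once $B_j$ is chosen the round can be completed inside $M$. The vector $w=\sum_{j\le k}(u_j-v_j)$ is a segment, so $\|w\|\le1$. The set $F=\bigcup B_j$ belongs to $\cH$ and to $\cG$. By Lemma \ref{L:lower},
\[
\|1_Fw\|=\Bigl\|\sum_{j\le k}u_j\Bigr\|\ge\kappa k^{1/p}.
\]

(c) Let two subsequences be given. Build $w$ as in (b) on the first one. Choose the $B_j$ so far out that the corresponding indices of the second subsequence form a set in $\cS_2$. Then $\|w\|\le1$, while the image of $w$ has norm at least $k^{1/p}$. Since $k$ is arbitrary, there is no domination.
\end{proof}

For $\omega^\xi\ge\gamma\ge\omega^2$, part (a) shows that $X$ satisfies the hypothesis of (Q5). Part (b) shows that its conclusion fails for the basis itself.

\end{document}
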